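\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\title{The Blow-up Dichotomy for Fractional Heat Equations\\ with Arbitrary Continuous Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For $1<\alpha<2$ we determine when all positive solutions of $u_t=-(-\Delta)^{\alpha/2}u+f(u)$ on $\R^n$ blow up, with no convexity, monotonicity or scaling assumption on the continuous source $f\ge0$. Provided that some compactly supported datum blows up, the criterion is the divergence of either the classical integral or a second quantity, which measures the concentration of $f$ near zero. Moreover, among all orders $0<\alpha<2$, the classical integral alone settles the question for every source if and only if $\alpha\ge(n+2)/(n+1)$.
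\end{abstract}

\section{Introduction}

We study positive solutions of
\begin{equation}\label{pde}
u_t=\Delta_\alpha u+f(u),\qquad u(0)=\phi\in L^\infty(\R^n),
\end{equation}
where $\Delta_\alpha=-(-\Delta)^{\alpha/2}$ and $0<\alpha<2$. Following \cite{LS}, we say that \eqref{pde} has the \emph{blow-up property} if no non-negative, non-trivial $\phi$ admits a global solution. We use only two hypotheses:
\begin{itemize}
\item[\bf(P)] $f\colon[0,\infty)\to[0,\infty)$ is continuous, and positive on $(0,\infty)$;
\item[\bf(L)] some bounded, compactly supported $\phi\ge0$ admits no global solution.
\end{itemize}
For a continuous $f\ge0$, both are plainly necessary for the blow-up property. If $f$ is non-decreasing for large $u$, then {\bf(L)} is just Osgood's condition $\int^\infty du/f(u)<\infty$ (Lemma~\ref{osgood}). The question is therefore whether diffusion can prevent the blow-up of small data.

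Let $p=1+\alpha/n$. We call $F(\sigma)=e^{p\sigma}f(e^{-\sigma})$ the \emph{ratio} of $f$; it is $f(u)/u^p$ on a logarithmic scale. The classical quantity is
\[
I(f)=\int_0^\infty F\,d\sigma=\int_0^1\frac{f(u)}{u^{2+\alpha/n}}\,du .
\]
To measure concentration, fix $q>2$ and let $\cD=\{1,\frac12,\frac14,\dots\}$. Call a pair $(\sigma',r)\in\R\times\cD$ \emph{$\lambda$-heavy} if the mean of $F$ over $[\sigma',\sigma'+r^q]$ is at least $\lambda$. Let $R_\lambda(\sigma)$ be the largest $r$ for which some $\lambda$-heavy pair $(\sigma',r)$ has $|\sigma'-\sigma|\le r^\alpha$, with $R_\lambda(\sigma)=0$ if there is none. Set
\[
W_\lambda(f)=\int_0^\infty R_\lambda(\sigma)^{n+2-\alpha}\,d\sigma .
\]
Our main result, Theorem~\ref{main}, is the following. Let $1<\alpha<2$ and $q=\alpha/(\alpha-1)$. Under {\bf(P)} and {\bf(L)}, equation \eqref{pde} has the blow-up property \emph{if and only if}
\begin{equation}\label{test}
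I(f)=\infty\qquad\text{or}\qquad W_\lambda(f)=\infty\ \text{ for every }\lambda>0 .
\end{equation}
This criterion reveals a critical order of diffusion,
\[
\alpha_n=\frac{n+2}{n+1}.
\]
For $\alpha_n\le\alpha<2$, condition \eqref{test} reduces to $I(f)=\infty$, however wildly $f$ oscillates. For every $0<\alpha<\alpha_n$, the condition $I(f)=\infty$ is still sufficient for the blow-up property, but it is not necessary, even for $f\in C^1$.

For $f(u)=u^m$ with $m>1$, the blow-up property holds exactly when $m\le p$ \cite{Fu,Ha,Su,We}. Kobayashi, Sirao and Tanaka \cite{KST} obtained the condition $I(f)=\infty$ for classical diffusion. They assumed a scaling inequality on $f$ and, for the converse, monotonicity conditions. The closest work to ours is that of Laister and Sier\.z\k{e}ga \cite{LS}. They treated all $0<\alpha\le2$ for convex $f$ satisfying Osgood's condition and a weaker scaling inequality. For these sources they proved that the blow-up property is equivalent to $I(f)=\infty$, and also to blow-up of all positive solutions of
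\begin{equation}\label{ode}
x'=f(x)-\frac{n}{\alpha t}\,x .
\end{equation}
They recorded the case of general continuous sources as open, and asked whether convexity and the scaling inequality can be dropped. Later work has extended blow-up criteria for convex sources to abstract semigroups, metric measure spaces and graphs \cite{LSZ,CFL,MP,RTY}. We know of no earlier necessary and sufficient condition for \eqref{pde} that allows $f$ to oscillate.

The standard tools do not reach such sources. Jensen's inequality is unavailable, and the usual construction of global solutions \cite{We,LS,CFL} replaces $f(u)$ by $u\sup_{s\le u}f(s)/s$, which ignores how thin a spike of $f$ is. A thin spike acts like a flame front \cite{CV,PSS}, and this suggests the origin of $\alpha_n$. In self-similar units, a tall spike of $F$ of width $r^q$, with $q=\alpha/(\alpha-1)$, holds the top of a decaying solution flat on a ball of radius about $r$ for a time about $r^2$. It creates mass of order $r^{n+2}$ while adding only about $r^q$ to $I(f)$. The inequality $q\le n+2$ is precisely $\alpha\ge\alpha_n$.

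The lower bounds use the principle that negative energy forces propagation, known for local diffusion from \cite{MZ}. The upper bound uses the perturbed test function method of Evans \cite{Ev}, with a new corrector. Its mass is controlled by an identity in the spirit of the Hamiltonian identities of \cite{CS}. The test function is a minimum of off-centre heat potentials, and so has no critical point where the source is active.

Section 2 contains preliminaries and a covering lemma. Section 3 proves that \eqref{test} is sufficient, and Section 4 gives the example for $\alpha<\alpha_n$. In Section 5 we prove an averaging principle for oscillating sources. Section 6 uses it to construct global solutions and ends with the dichotomy. Section 7 lists what remains open.

\section{Solutions and Heavy Intervals}

Write $\Lambda=-\Delta_\alpha$ and $\cL=\partial_t+\Lambda$. Let $S(t)$ be the fractional heat semigroup and $K(x,t)$ its kernel. We call $q$ \emph{admissible} if
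\[
q>2\qquad\text{and}\qquad q(\alpha-1)\le\alpha .
\]
In Sections 2 and 3, $q$ is any admissible exponent. Constants $c,C>0$ depend only on $n,\alpha,q$ unless stated otherwise. We fix a smooth, radially non-increasing $\zeta\ge0$, supported in $B_1$ and equal to $1$ on $B_{1/2}$.

With $\varrho=t^{1/\alpha}+|x|$, the kernel satisfies
\begin{equation}\label{ker}
\begin{gathered}
K\asymp t\varrho^{-n-\alpha},\qquad |D^jK|\le C_j\varrho^{-j}K,\qquad |K_t|\le CK/t,\\
\nabla K=-xK^\sharp\quad\text{with}\quad K^\sharp\asymp K/\varrho^{2}.
\end{gathered}
\end{equation}
Also $tK_t/K$ is a continuous function of $x/t^{1/\alpha}$, equal to $-n/\alpha$ at the origin and tending to $1$ at infinity. These facts follow from scaling, the asymptotics in \cite{BG}, and the identity $K^\sharp=2\pi K^{(n+2)}$, where $K^{(n+2)}$ is the kernel in dimension $n+2$ \cite{BJ}. We put $P(x)=K(x,1)/K(0,1)$.

\begin{definition}
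A \emph{global solution} of \eqref{pde} is a measurable $u\ge0$, bounded on each strip $\R^n\times[0,T]$, such that $u(t)=S(t)\phi+\int_0^tS(t-s)f(u(s))\,ds$ for all $t>0$. It is \emph{positive} if $\phi\ge0$ is non-trivial.
\end{definition}

Uniqueness is not needed, and we use the following standard facts. If $0\le g\le f$ and $g$ is bounded and Lipschitz, then the solution with source $g$ and a datum at most $\phi$ lies below every solution of \eqref{pde}. (Add a large multiple of the unknown to both sides and use Gronwall's inequality.) If such $g_j$ increase to $f$ locally uniformly, and their solutions are uniformly bounded on each strip, then the limit is a global solution. In particular, a datum below that of a global solution admits a global solution. Finally, if $0\le g\in C_c^\infty((0,\infty))$ and the datum is a multiple of $K(\cdot,\tau)$, then the solution is smooth and radially non-increasing, and its derivatives are bounded and square integrable on each strip.

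\begin{lemma}\label{osgood}
Assume {\bf(P)} and let $f_*(u)=\inf_{v\ge u}f(v)$. If $\int^\infty du/f_*<\infty$, then {\bf(L)} holds. If $\int^\infty du/f=\infty$, then {\bf(L)} fails.
\end{lemma}

\begin{proof}
Suppose that $u$ is global with $\phi=A1_{B_1}$, and let $m(t)=\inf_{B_1}u(t)$. Since $S(t)1_{B_1}\ge c$ on $B_1$ for $t\le1$, we have $m(t)\ge y(t):=cA+c\int_0^tf_*(m)$ on $[0,1]$. Thus $y'\ge cf_*(y)$ and $\int_{cA}^\infty du/f_*\ge c$, which is false for large $A$. For the second statement, compare with a spatially constant solution.
\end{proof}

\begin{lemma}\label{cover}
For every bounded interval $U$ there is a finite family of $\lambda$-heavy pairs $(\sigma_j,r_j)$ with $\operatorname{dist}(\sigma_j,U)\le1$ such that
\begin{equation}\label{sep}
|\sigma_i-\sigma_j|\ge r_i^{\alpha+1}/r_j\quad\text{whenever } i\ne j\text{ and } r_i\ge r_j,
\end{equation}
and $\int_UR_\lambda^{n+2-\alpha}\le C\sum_jr_j^{n+2}$.
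\end{lemma}

\begin{proof}
For $r=1,\frac12,\dots$ in turn, add a maximal set of $\lambda$-heavy pairs of scale $r$, within distance $1$ of $U$, subject to \eqref{sep}. By maximality, each $\sigma\in U$ with $R_\lambda(\sigma)=r$ is within $2r_i^{\alpha+1}/r$ of a chosen $\sigma_i$ with $r_i\ge r$. As $n+1>\alpha$,
\[
\int_UR_\lambda^{n+2-\alpha}\le4\sum_ir_i^{\alpha+1}\sum_{r\le r_i}r^{n+1-\alpha}\le C\sum_ir_i^{n+2}.
\]
The left side is finite, so a finite subfamily suffices after doubling $C$.
\end{proof}

\begin{corollary}\label{WI}
If $q\le n+2$, then $W_\lambda(f)\le C\lambda^{-1}\int_{-1}^\infty F$.
\end{corollary}

\begin{proof}
By \eqref{sep}, the intervals $[\sigma_j,\sigma_j+r_j^q]$ do not overlap. Hence, for $U\subset[0,\infty)$, we have $\sum r_j^{n+2}\le\sum r_j^q\le\lambda^{-1}\int_{-1}^\infty F$.
\end{proof}

\section{Blow-up of the PDE}

The first lemma says that a source with a large integral over an interval stops a solution from falling through that interval.

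\begin{lemma}\label{persist}
For each $N\ge1$ there is $H_N$ with the following property. Let $0\le g\in C_c^\infty((0,1))$ with $\int g\ge H_N$, and let $\xi\in\R^n$ be sufficiently small, depending on $g$ and $N$. Let $v$ be smooth and bounded on $\R^n\times[0,T]$, with $\cL v\ge g(v)$ and $v(\cdot,0)\ge1$ on $B_1$. Suppose that $\tilde v(x,t)=v(x+t\xi,t)$ satisfies
\[
\tilde v\ge-N\ \text{ on }B_3,\qquad \int\tilde v_-(x,t)(1+|x|)^{-n-\alpha}\,dx\le N\qquad(0\le t\le T).
\]
Then $v(t\xi,t)>0$ for $0\le t\le T$.
\end{lemma}

\begin{proof}
Let $V=\max\{\tilde v,-N-1\}+N+1\ge0$. The truncation acts only outside $B_3$, so
\[
\cL V-\xi\cdot\nabla V\ge g(V-N-1)-C_0N\quad\text{in }B_2 .
\]
Put $b=1+(N+2)\zeta(\cdot/2)$ and $L=\|\Lambda b\|_\infty+C_0N+1$. Let $y$ solve
\[
\cL y+Ly=\zeta(x)g(y-N-2),\qquad y(0)=(N+3)\zeta .
\]
Since $b$ is a supersolution, $0\le y\le b$. Also $y$ is radially non-increasing, and by parabolic smoothing $\nabla y$ is bounded uniformly in time. With $G(s)=\int_0^sg$, the energy
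\[
\frac12\int y\Lambda y+\frac L2\int y^2-\int\zeta\,G(y-N-2)
\]
does not increase. It is initially negative if $H_N$ is large. Hence $y(0,t)=\max y(\cdot,t)>N+2$ for all $t$.

Take $|\xi|\sup|\nabla y|\le1$. The function $d=y-1-V$ is non-positive at $t=0$ and outside $B_2$. Where $d>0$ we have $y>1$, and so $\cL d-\xi\cdot\nabla d\le\|g'\|_\infty d$. The maximum principle gives $d\le0$. Thus $V(0,t)>N+1$, as required.
\end{proof}

Next we show that a heavy interval creates a plateau at the top of a decaying solution.

\begin{lemma}\label{stick}
For each $N\ge2$ there are $\kappa,r_0\in(0,1)$ and $H'>0$ with the following property. Let $0<r\le r_0$, $\delta=\kappa r$ and $r^q/N\le\eps\le Nr^q$. Let $0\le g\in C_c^\infty(\R)$ satisfy $\int_s^{s+\eps}g\ge H'\eps$. Let $v\ge z$ be smooth, bounded solutions of $\cL v=g(v)$ and $\cL z=0$ on $\R^n\times[t_0,t_1]$. Suppose that
\begin{equation}\label{cap}
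\begin{gathered}
|z|,\ |z_t|,\ |D^2z|\le N,\qquad z_t\le-1/N\ \text{ for }|x|\le1/N,\\
z(x,t)\le z(0,t)-\min\{|x|^2,1\}/N,
\end{gathered}
\end{equation}
and that $z(0,t_0)=s+(N+2)\delta^2$ and $z(0,t_1)=s-\delta^2$. Then $v(\cdot,t_1)\ge z(\cdot,t_1)+\delta^2$ on $B_{\delta/2}$.
\end{lemma}

\begin{proof}
Here constants may depend on $N$. We choose $\kappa$ before $r_0$; since $q>2$, we may assume that $\eps/\delta^2$ is as small as we wish. We have $t_1-t_0\le C\delta^2$, and $z(\cdot,t_0)\ge s+2\delta^2$ on $B_\delta$. Set
\[
Z=z+L\delta^2\zeta(x/\delta)-\delta^2-(t-t_0),
\]
with $L=L(N)$ so large that $Z(\cdot,t_1)\ge s$ on $B_{\delta/2}$. By \eqref{cap}, the set $E=\{Z\ge s-2\eps\}$ lies in a region $|x|\le C\delta$, in which $|\nabla Z|\le C\delta$ and $Z_t<0$.

Take a smooth convex $\Pi$ with $\Pi=0$ below $s-2\eps$, $\Pi'=1$ above $s-\eps$, and $\Pi''\le2/\eps$. Then $\underline v=Z-\Pi(Z)$ satisfies
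\[
\min\{Z,s-2\eps\}\le\underline v\le\min\{Z,s-\eps\}.
\]
The function $\Pi(Z)$, its gradient and its Hessian are bounded by $C\delta^2$, $C\delta$ and $C\delta^2/\eps$ respectively. Hence
\[
|\Lambda\Pi(Z)|\le C\int\min\{\delta^2\eps^{-1}|y|^2,\ \delta|y|,\ \delta^2\}\,\frac{dy}{|y|^{n+\alpha}} .
\]
If $\alpha>1$, this is at most $C\delta^\alpha\eps^{1-\alpha}\le C\kappa^\alpha$, by admissibility. If $\alpha\le1$, it is at most $C\delta\log(1/\eps)$. So for small $\kappa$ and $r_0$,
\begin{equation}\label{offE}
\cL\underline v\le-1+C\delta^{2-\alpha}+\tfrac12<0\quad\text{outside }E .
\end{equation}

We claim that if $v\ge\underline v$ up to time $t_*$ and $(x_*,t_*)\in E$, then $v(x_*,t_*)>s$. Indeed, $(x_*,t)\in E$ for all $t\le t_*$, so for these times
\[
v(x_*+y,t)\ge s-2\eps-C\min\{\delta|y|+|y|^2,1\}.
\]
Admissibility gives $\delta\eps^{1/\alpha}+\eps^{2/\alpha}\le C\eps$ and
\[
\int_{|y|\ge\eps^{1/\alpha}}\min\{\delta|y|+|y|^2,1\}\,|y|^{-n-\alpha}\,dy\le C .
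\]
Moreover $z(x_*,t_0)\ge s+\delta^2-2\eps$, whether or not $x_*\in B_\delta$. Therefore $v(\cdot,t_0)\ge s+\eps$ on $B_{\eps^{1/\alpha}}(x_*)$. The claim now follows, for large $H'$, from Lemma~\ref{persist} with $\xi=0$, applied to
\[
\eps^{-1}\big(v(x_*+\eps^{1/\alpha}x,\ t_0+\eps t)-s\big)
\]
and a cut-off of $g(s+\eps\,\cdot)$.

We have $v>\underline v$ at time $t_0$, and $v\ge\underline v+\delta^2$ for $|x|\ge\delta$. A first contact cannot occur outside $E$, by \eqref{offE}, nor in $E$, by the claim. So $v>\underline v$ throughout. The claim then gives $v(\cdot,t_1)>s\ge z(\cdot,t_1)+\delta^2$ on $B_{\delta/2}$.
\end{proof}

\begin{proposition}\label{gain}
There are constants $H\ge A>0$ and $T,c>0$ such that the following holds. Assume {\bf(P)}, let $u$ be a global solution with $u(0)\ge P$, and put $a=\int_2^6F$.
\begin{itemize}
\item[(i)] If $a\ge A$, then $u(t)\to\infty$ locally uniformly as $t\to\infty$.
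\item[(ii)] If $a\le A$, then $u(T)\ge\big(1+ca+c\int_3^4R_H^{n+2-\alpha}\big)S(T)P$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $g\in C_c^\infty((e^{-7},e^{-1}))$ with $0\le g\le f$ and $g\ge f/2$ on $[e^{-6},e^{-2}]$, so that $\int g\ge ca$. Let $v\le u$ be the solution with source $g$ and datum $P$.

\emph{Step 1.} Suppose that $a\ge A$, with $A$ large. After a fixed dilation, Lemma~\ref{persist} applies to $(v-e^{-7})/(e^{-1}-e^{-7})\ge-1$ for all small $\xi$. Hence $u>e^{-7}$ on a cone $|x|\le c't$.

Given $L>1$, take $0\le g_L\le f$ in $C_c^\infty((0,\infty))$ and positive on $[e^{-7},L+1]$. The solution with source $g_L$ and constant datum $e^{-7}$ exceeds $L$ at some time $t_L$. By monotone convergence, so does the value at the origin of the solution with datum $e^{-7}1_{B_R}$, for large $R$. Translating gives $u(x,t+t_L)>L$ for $|x|\le c't-R$. This proves (i).

\emph{Step 2.} From now on $a\le A$. Let $z_0=S(t)P$, define $T_*$ by $z_0(0,T_*)=e^{-8}$, and set $T=T_*+1$. Put $V=v-z_0$, $h=g(v)$, $G(s)=\int_0^sg$ and $m(t)=\int_0^t\!\int h=\|V(t)\|_1$. Multiplying $\cL V=h$ by $V_t$ gives $\int_0^{T_*}\!\int hV_t\ge0$. Therefore
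\[
\int G(v(T_*))-\int G(P)=\int_0^{T_*}\!\!\int hv_t\ge\int_0^{T_*}\!\!\int h\,\partial_tz_0\ge-Cm(T_*).
\]
Here $\int G(P)\ge c\int g$, while Chebyshev's inequality for $V(T_*)$ gives $\int G(v(T_*))\le Cm(T_*)\int g$. So $m(T_*)\ge c\min\{1,\int g\}$, and there is $t'\le T_*$ with $m(t')=ca\le1$, for a suitable $c$.

Up to time $t'$ we have $\|v\|_1\le C$. Since $v$ is radially non-increasing, $h$ is then supported in a fixed ball. By \eqref{ker} and Duhamel's formula,
\begin{equation}\label{g1}
v(T)\ge(1+ca)z_0(T).
\end{equation}

\emph{Step 3.} Fix $N\ge e^8$ such that $z_0$ satisfies \eqref{cap} on $[0,T_*]$ with $N/2$ in place of $N$. Take $\kappa,r_0,H'$ from Lemma~\ref{stick}; we shall decrease $r_0$ further. Let $(\sigma_j,r_j)$ be given by Lemma~\ref{cover} for $U=[3,4]$ and $\lambda=H$, ordered by increasing $\sigma_j$. Put
\[
s_j=e^{-\sigma_j-r_j^q},\qquad \eps_j=e^{-\sigma_j}-s_j,\qquad\delta_j=\kappa r_j .
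\]
We have $Hr_j^q\le a\le A$. So for large $H$, every $r_j\le r_0$ and $\int_{s_j}^{s_j+\eps_j}g\ge H'\eps_j$.

We construct times $0=t_0<t_1<\dots<T_*$, with $t_j-t_i\ge c(\sigma_j-\sigma_i)$ for $1\le i<j$, such that for $t\ge t_j$
\[
v\ge z_j:=z_0+\sum_{i=1}^jb_i,\qquad b_i(t)=\kappa'\delta_i^2\,S(t-t_i)\zeta(2\cdot/\delta_i).
\]
Here $\kappa'\le1$ is a small constant. Each $b_i$ is radially non-increasing. With $\vartheta_i=1+(t-t_i)/r_i^\alpha$,
\[
0\le b_i\le r_i^2,\qquad|\partial_tb_i|\le Cr_i^{2-\alpha}\vartheta_i^{-1-n/\alpha},\qquad|D^2b_i|\le C\kappa'\vartheta_i^{-(n+2)/\alpha}.
\]

Suppose that $t_1,\dots,t_{j-1}$ have been found. By \eqref{sep}, those with $r_i=r$ are $cr^\alpha$-separated, and there are at most $Cr^{-\alpha}$ of them. Thus, for $t\ge t_{j-1}$,
\[
\sum_{i<j}\big(b_i+|\partial_tb_i|\big)\le C\sum_{r\le r_0}r^{2-\alpha}\le1/N .
\]
It follows that on $[t_{j-1},T_*]$ the function $z_{j-1}(0,\cdot)$ decreases at a rate in $[1/N,N]$. It passes from $s_j+(N+2)\delta_j^2$ to $s_j-\delta_j^2$ during some interval $[t_j',t_j]$, and this defines $t_j$. The function equal to $z_i(0,t)$ on $[t_i,t_{i+1})$ has only upward jumps. Hence, for $1\le i<j$ and small $r_0$,
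\[
N(t_j'-t_i)\ge s_i-s_j-\delta_i^2-(N+2)\delta_j^2\ge c(\sigma_j-\sigma_i).
\]
By \eqref{sep}, if $r_i=r$ and $t\ge t_j'$, then $\vartheta_i\ge c\max\{r/r_j,r_j/r\}$. Summing first over the $i$ of each scale gives
\[
\sum_{i<j}|D^2b_i|\le C\kappa'\sum_{r\in\cD}\max\{r/r_j,\,r_j/r\}^{1-(n+2)/\alpha}\le N/2
\]
for small $\kappa'$. So $z_{j-1}$ satisfies \eqref{cap} on $[t_j',t_j]$. Lemma~\ref{stick} gives $v(t_j)\ge z_j(t_j)$, and this inequality persists because $\cL v\ge0$. The induction is complete.

By \eqref{ker}, $b_j(T)\ge cr_j^{n+2}z_0(T)$. Lemma~\ref{cover} now gives $v(T)\ge(1+c\int_3^4R_H^{n+2-\alpha})z_0(T)$. Averaging this with \eqref{g1} proves (ii).
\end{proof}

\begin{theorem}\label{growth}
Let $0<\alpha<2$ and assume {\bf(P)}. If \eqref{test} holds for some admissible $q$, then every positive global solution tends to infinity locally uniformly as $t\to\infty$.
\end{theorem}

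\begin{proof}
Suppose that a positive global solution $u$ does not. Say that $(k,m)$ is \emph{attained} if, for some $t_0$,
\[
u(x,t_0)\ge e^{-k}P(x/\tau^{1/\alpha}),\qquad\tau=me^{k\alpha/n}.
\]
The right side is a heat kernel with mass proportional to $m^{n/\alpha}$. By linear evolution, $(k',m)$ is then attained for all $k'\ge k$. By \eqref{ker}, some $(k_0,m_0)$ is attained.

Let $(k,m)$ be attained with $m\ge m_0$. The function $e^ku(\tau^{1/\alpha}x,t_0+\tau t)$ is a global solution for the source with ratio $mF(k+\cdot)$. By Proposition~\ref{gain}, we have $m\int_{k+2}^{k+6}F<A$, and $(k+d,m')$ is attained, where $d$ is a fixed positive integer and
\[
m'=m(1+\Gamma)^{\alpha/n},\qquad\Gamma=cm\int_{k+2}^{k+6}F+c\int_{k+3}^{k+4}R_{H/m}^{n+2-\alpha}\le C .
\]

Put $\lambda=H/m_0$, $y=m/m_0$ and $y'=m'/m_0$. On $[k+3,k+4]$ we have $\lambda R_\lambda^q\le A/m$, so $yR_\lambda^q\le1$. Lengthening a heavy interval therefore shows that $R_{H/m}\ge\frac12y^{1/q}R_\lambda$ there. With $\theta=\min\{1,(n+2-\alpha)/q\}$, we obtain
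\[
y^{-\theta}-(y')^{-\theta}\ge cy^{-\theta}\Gamma\ge c\int_{k+3}^{k+4}\big(m_0F+R_\lambda^{n+2-\alpha}\big).
\]
Iterate from each of $(k_0,m_0),\dots,(k_0+d-1,m_0)$ and sum. The left sides telescope, so $I(f)$ and $W_\lambda(f)$ are both finite. This contradicts \eqref{test}.
\end{proof}

\begin{corollary}\label{blow}
Under the hypotheses of Theorem~\ref{growth} and {\bf(L)}, equation \eqref{pde} has the blow-up property.
\end{corollary}

\begin{proof}
A positive global solution would eventually exceed the datum in {\bf(L)}, which would then admit a global solution.
\end{proof}

\section{A Separating Example}

Fix $q>n+2$. Take $r_k\in\cD$ with $r_k\asymp k^{-1/(n+2)}$, and $0\le\chi\in C_c^\infty((-1,2))$ with $\chi=1$ on $[0,1]$. Define $f(0)=0$ and $f(u)=u^pF(-\log u)$, where
\begin{equation}\label{example}
F(\sigma)=e^{-\sigma}+\sum_{k\ge2}(\log k)\,\chi\big((\sigma-k)/r_k^q\big).
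\end{equation}
Since $F$ and $F'$ grow at most polynomially as $\sigma\to\infty$, we have $f\in C^1([0,\infty))$. Also $f(u)=u^{p+1}$ for $u\ge1$, so {\bf(P)} and {\bf(L)} hold. Moreover
\[
I(f)\le1+C\sum_k k^{-q/(n+2)}\log k<\infty .
\]
On the other hand, $R_\lambda\ge r_k$ on $[k,k+r_k^\alpha]$ once $\log k\ge\lambda$. Since $\sum r_k^{n+2}=\infty$, it follows that $W_\lambda(f)=\infty$ for every $\lambda$.

An admissible $q>n+2$ exists exactly when $\alpha<\alpha_n$. For all such $\alpha$, Corollary~\ref{blow} shows that this $f$ has the blow-up property, although $I(f)<\infty$.

\section{An Averaging Principle}

In this section and the next, until Theorem~\ref{main}, we take $1<\alpha<2$ and $q=\alpha/(\alpha-1)$. We fix $\eta$ and $\gamma$ with
\begin{equation}\label{eta}
0<2\eta<n+\alpha-2,\qquad\alpha-1<\frac1{1+\eta}<\gamma<1 .
\end{equation}
We write $[\,\cdot\,]_\gamma$ for the H\"older seminorm in $x$. As $1+\gamma>\alpha$, the operator $\Lambda$ is defined pointwise on bounded functions that are locally $C^{1,\gamma}$.

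The aim is to show that a solution cannot touch a function $w$ from below where $\nabla w\ne0$ and $\cL w$ exceeds a multiple of a local \emph{mean} of the source. Fix $\beta$ with $\alpha-1<\beta<\min\{1,2\alpha-2\}$. With the one-dimensional cut-off $\zeta$, define
\[
k_0(s)=\zeta(s)\big(2-|s|^{\alpha-1}-|s|^\beta\big),\qquad\omega(s)=(1+s^2)^{-\alpha/2},\qquad k_\pm(s)=\int_{-\infty}^{\pm s}\omega .
\]
These kernels are bounded and non-negative.

\begin{lemma}\label{kernel}
Let $N\ge2$, $D\ge1$ and $0<\ell\le1$. Let $z$ be bounded and continuous on $\R^n$, with $|\nabla z(0)|\ge1/N$, and with $|\nabla z|\le N$ and $[\nabla z]_\gamma\le N\ell^\gamma$ on $B_{1/\ell}$. For $0\le h\in C_c^2(\R)$, put $\psi_i=k_i*h$ and $\mathcal E=(\omega*h)(z(0))+\ell^\alpha\int h$. Then, at $x=0$,
\[
|\Lambda[\psi_\pm(z)]|\le C_1\mathcal E,\qquad\Lambda[\psi_0(z)]-D|\psi_0'(z)|\ge c_1h(z)-C_2\mathcal E .
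\]
Here $c_1,C_1$ depend on $N$, and $C_2$ depends on $N$ and $D$.
\end{lemma}

\begin{proof}
For $s\in\R$ put $R=\min\{(1+s^2)^{1/2}/2N,\ 1/\ell\}$, so that $R^{-\alpha}\le C(\omega(s)+\ell^\alpha)$. For $|y|\le R$, the first-order Taylor remainder at $y=0$ of $k_\pm(s+z(y)-z(0))$ is at most
\[
C\big(R^{-2}|y|^2+R^{-1}\ell^\gamma|y|^{1+\gamma}\big)\le C(|y|/R)^{1+\gamma}.
\]
Since $k_\pm$ is bounded, $\Lambda$ of this function at $0$ is $O(R^{-\alpha})$. Integrating against $h(z(0)-s)$ gives the first estimate.

Let $\Lambda_1$ be the one-dimensional operator. By the Fourier transform, $\Lambda_1(-|s|^{\alpha-1})$ and $\Lambda_1(-|s|^\beta)$ are positive multiples of the Dirac mass $\delta_0$ and of $|s|^{\beta-\alpha}$ respectively. The function $k_0+|s|^{\alpha-1}+|s|^\beta$ is smooth with bounded derivatives, and $k_0$ is supported in $[-1,1]$. Hence
\begin{equation}\label{oneD}
\Lambda_1k_0\ge c\,\delta_0+c|s|^{\beta-\alpha}1_{|s|\le2}-C\omega .
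\end{equation}
Let $\mathbf p=\nabla z(0)$. If $z$ is replaced by $z(0)+\mathbf p\cdot y$, then $\Lambda[\psi_0(z)](0)$ becomes $|\mathbf p|^\alpha(\Lambda_1k_0*h)(z(0))$. The error in this replacement is at most $(E*h)(z(0))$, where
\[
E(s)=C\int\big|k_0(s+\mathbf p\cdot y)-k_0(s+z(y)-z(0))\big|\,\frac{dy}{|y|^{n+\alpha}} .
\]

If $|s|\ge2$, the integrand vanishes for $|y|<\min\{|s|/2N,1/\ell\}$, so $E(s)\le C(\omega(s)+\ell^\alpha)$. If $|s|\le2$, we use $|k_0(b)-k_0(b')|\le C|b|^{\alpha-2}|b-b'|$, which holds for $b$ in a bounded set. It gives
\[
E(s)\le C+C\int_{B_1}|s+\mathbf p\cdot y|^{\alpha-2}|y|^{1+\gamma-n-\alpha}\,dy\le C|s|^{\alpha-2}.
\]
For the last step, sum over dyadic shells, noting that the mean of $|s+\mathbf p\cdot y|^{\alpha-2}$ over any ball centred at $0$ is at most $C|s|^{\alpha-2}$, because $-1<\alpha-2<0$.

Finally, $|k_0'|\le C|s|^{\alpha-2}1_{|s|\le1}$. Since $\beta-\alpha<\alpha-2$, the second term in \eqref{oneD} absorbs all these multiples of $|s|^{\alpha-2}$, up to a multiple of $\omega$.
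\end{proof}

The next lemma provides the corrector. The essential point is that its mass is controlled by $\int g$ alone, because $k_0$ is even.

\begin{lemma}\label{profile}
Let $k=A_0k_0+A_1k_\pm$ with $A_0,A_1>0$, and let $0\le g\in C_c^\infty(\R)$. If the sign is $-$, assume that $\int_s^{s+1}g\le\eps_1$ for all $s$, where $\eps_1=\eps_1(A_0,A_1,\alpha)$ is sufficiently small. Then there is $0\le h\in C_c^2(\R)$ with
\[
h(s)=g\big(s+(k*h)(s)\big),\qquad\int h\le2\int g .
\]
\end{lemma}

\begin{proof}
We may assume that $a=\int g>0$. Let $\mathcal K$ be the closed convex set of $0\le h\in L^1(\R)$ with $\int h\le2a$ and $\omega*h\le\kappa$. Here $\kappa=\infty$ for the sign $+$, and $\kappa$ is a small constant for the sign $-$. Map $h$ to $\mu g(\cdot+k*h)$, where $\mu\in(0,1]$ is the largest factor that places this function in $\mathcal K$. The map is continuous. Its values are uniformly bounded, equicontinuous and supported in a fixed interval. Schauder's theorem gives a fixed point $h$, and $h\in C^2$ because $k'\in L^1$.

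It remains to show that both constraints are strict, for then $\mu=1$. With $\Phi(s)=s+(k*h)(s)$ and $G'=g$,
\begin{equation}\label{ham}
h+A_0h\,(k_0'*h)\pm A_1h\,(\omega*h)=h\Phi'=\mu\,(G\circ\Phi)' .
\end{equation}
As $k_0'$ is odd, integration gives $\int h\pm A_1\int h\,(\omega*h)=\mu a$. So $\int h\le a$ for the sign $+$, and $\int h<2a$ for the sign $-$ if $A_1\kappa<1/2$.

For the sign $-$, multiply \eqref{ham} by $\varpi=\omega(\cdot-s_0)$ and integrate. The third term contributes at most $A_1\kappa^2$ in absolute value. The second contributes
\[
\frac{A_0}2\iint\big(\varpi(s)-\varpi(s')\big)k_0'(s-s')h(s)h(s')\,ds\,ds'=O(\kappa^2),
\]
since the kernel here is bounded by $C\varpi(s)\omega(s-s')$. For small $\kappa$ we have $|\Phi(s)-\Phi(s_0)|\le2|s-s_0|+1$, and hence $|G(\Phi(s))-G(\Phi(s_0))|\le2\eps_1(1+|s-s_0|)$. After integration by parts, the right side of \eqref{ham} contributes $O(\eps_1)$, because $\alpha>1$. Thus $(\omega*h)(s_0)\le C\eps_1+C\kappa^2\le\kappa/2$ for all $s_0$, on choosing first $\kappa$ and then $\eps_1$.
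\end{proof}

Below, time derivatives of $u$ are taken from the left.

\begin{proposition}\label{contact}
For each $N\ge2$ there is $C_N$ with the following property. Let $\theta>0$, $0<\tau\le\rho^\alpha$ and $Q=B_{2\rho}(x_0)\times[t_0-\tau,t_0]$. Let $u\le w$ be bounded and continuous on $\R^n\times[t_0-\tau,t_0]$. On $Q$, let both be $C^{1,\gamma}$ in $x$ and differentiable in $t$, with $\cL u\le g(u)$, where $0\le g\in C_c^\infty(\R)$. Let $J$ be the $\theta$-neighbourhood of $w(Q)$, and put $a=\int_Jg$. Suppose that on $Q$
\begin{gather}
\frac\theta{N\rho}\le|\nabla w|\le\frac{N\theta}\rho,\qquad[\nabla w]_\gamma\le\frac{N\theta}{\rho^{1+\gamma}},\qquad|w_t|\le\frac{N\theta}\tau,\label{geom}\\
\cL w>C_Na/\theta,\qquad C_Na\tau\le\theta^2.\label{mean}
\end{gather}
Suppose also that one of the following holds:
\begin{itemize}
\item[(a)] $\tau\ge\rho^\alpha/N$;
\item[(b)] $w_t\ge\theta/(N\tau)$ on $Q$;
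\item[(c)] $w_t\le-\theta/(N\tau)$ on $Q$, and the mean of $g1_J$ over every interval of length $\theta(\tau/\rho^\alpha)^{q-1}$ is at most $\theta/(C_N\tau)$.
\end{itemize}
Then $u(x_0,t_0)<w(x_0,t_0)$.
\end{proposition}

\begin{proof}
Suppose that equality holds, and take $(x_0,t_0)=(0,0)$. At this point $\cL w\le\cL u\le g(w)$, so $a>0$ by \eqref{mean}. Constants $C$ may depend on $N$ but not on $C_N$.

\emph{Step 1.} Take $c_1,C_1$ from Lemma~\ref{kernel} with $2N$ in place of $N$. Put $L=N(C_1+2)$, and take $C_2$ for $D=2NL$. Define $\ell\le1$ by
\[
\ell^{\alpha-1}=\min\{1,\ L\tau/\rho^\alpha\}.
\]
The statement is invariant under scalings of the unknown and under $(x,t)\mapsto(bx,b^\alpha t)$. So we may assume that $\rho=\theta=1/\ell$. Then $1\le\theta/\tau\le L$, with $\theta/\tau=L$ if $\ell<1$. Conditions \eqref{mean} give
\[
\cL w>C_Na\ell,\qquad a\ell\le L/C_N .
\]
In case (c), the intervals concerned have length at most $1$, since $q-1=1/(\alpha-1)$. So $g1_J$ has integral at most $2L/C_N$ over every unit interval.

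Multiply $g$ by a cut-off that is supported in $J$ and equals $1$ within $\theta/2$ of $w(Q)$. Apply Lemma~\ref{profile} to the result, with $k=c_1^{-1}(k_0+C_2k_\pm)$. Take the sign $-$ in case (c) and $+$ otherwise. We obtain $h$ with $\int h\le2a$, and $\psi=k*h$ satisfies $0\le\psi\le C_3a$.

\emph{Step 2.} Let $\Xi(x,t)=1-\zeta(\ell x)\zeta(t/\tau)$. For $0\le\varkappa\le1$ set
\[
z=w+2C_3a(\Xi-\varkappa),\qquad U_\varkappa=z+\psi(z).
\]
Then $U_0\ge u$, whereas $U_1(0,0)<u(0,0)$. Also $U_\varkappa\ge u+2C_3a(1-\varkappa)$ wherever $\Xi=1$. Increasing $\varkappa$ from $0$, we therefore reach a value $\varkappa<1$ for which $U=U_\varkappa\ge u$ on $\R^n\times[-\tau,0]$, with equality at some point of $B_\rho\times(-\tau,0]$. For large $C_N$ we have $|U-w|\le3C_3a\le\theta/2$. Hence, at this point,
\begin{equation}\label{touch}
\cL U\le\cL u\le g(U)=h(z).
\end{equation}

\emph{Step 3.} The perturbation $z-w$ satisfies
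\[
|\nabla(z-w)|+\ell^{-\gamma}[\nabla(z-w)]_\gamma+|(z-w)_t|+|\Lambda(z-w)|\le Ca\ell\le CL/C_N .
\]
For large $C_N$, Lemma~\ref{kernel} thus applies to $z$, centred at the point of contact, and $|z_t|\le D$. Write $\Omega=(\omega*h)(z)$ and recall that $\psi_\pm'(z)=\pm\Omega$. We get
\[
\cL[\psi(z)]\ge h(z)+c_1^{-1}C_2\big(\pm z_t-C_1-1\big)\Omega-Ca\ell^\alpha .
\]
If $\ell<1$, then (a) fails, so (b) or (c) holds and $\pm z_t\ge L/N-1=C_1+1$. If $\ell=1$, the middle term is at least $-Ca$, since $\Omega\le2a$. In both cases $\cL U\ge\cL w+h(z)-Ca\ell>h(z)$ for large $C_N$. This contradicts \eqref{touch}.
\end{proof}

\section{Global Existence}

\begin{proposition}\label{barrier}
There are $\lambda_0,\eps_0>0$ with the following property. Let $0\le g\in C_c^\infty((0,\infty))$ have a ratio $F$ with
\[
\int_\R\big(F+R_{\lambda_0}^{n+2-\alpha}\big)\,d\sigma\le\eps_0 .
\]
Then for every $t_*>0$, the solution of $\cL u=g(u)$ with $u(\cdot,t_*)=K(\cdot,t_*)$ satisfies $u\le4K$ for all $t\ge t_*$.
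\end{proposition}

\begin{proof}
The scaling $u\mapsto b^nu(bx,b^\alpha t)$ fixes $K$ and translates $F$, so we may take $t_*=2$. Set $u=K$ for $1\le t\le2$. Then $\cL u\le g(u)$ for $t>1$. Fix any $T>2$; no constant will depend on it.

We choose $\lambda_0$ and a small radius $r_1$ in Step 4, a large $A$ in Step 5, and $\eps_0$ last. We write $o(1)$ for quantities that tend to zero with $\eps_0$ when the other three are fixed. Sums over $r$ run through the $r\in\cD$ with $r\le1/4$.

\emph{Step 1: the barrier.} Let $\mathcal H_r$ be the set of $\sigma'$ for which $(\sigma',r)$ is $4^q\lambda_0$-heavy. Let $\chi_r(\sigma)=\min\{1,(3-r^{-\alpha}\operatorname{dist}(\sigma,\mathcal H_r))_+\}$, which is zero if $\mathcal H_r$ is empty. Define the continuous functions
\[
\mu_r(\sigma)=\min\Big\{r^{n+2-\alpha},\ r^{n-2-2\eta}\int_{\sigma-2r^\alpha}^{\sigma+2r^\alpha}F\Big\}+r^{n+2-\alpha}\chi_r(\sigma).
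\]
If $\chi_r(\sigma)>0$, lengthening a heavy interval shows that $R_{\lambda_0}(\sigma)\ge4r$. With \eqref{eta}, this gives
\begin{equation}\label{mass}
\sum_r\int_\R\mu_r\le4\sum_rr^{n+\alpha-2-2\eta}\int F+C\int R_{\lambda_0}^{n+2-\alpha}\le C\eps_0 .
\end{equation}
The numbers $\bar\mu_r=r^{\alpha-n-2}\sup\mu_r$ are at most $2$, and are $o(1)$ for each fixed $r$.

Define $m$ by $m(1)=2$ and
\[
m'(t)=A\int_0^{5K(0,t/2)}\frac{g(s)}{s^2}\,ds+\frac{\eps_0}{t^2}.
\]
Since $K(0,t)=Ct^{-n/\alpha}$, Fubini's theorem gives $m=2+o(1)$. Also $tm'=o(1)$.

Let $\Sigma$ be the compact convex subset of $C[1,T]$ consisting of the Lipschitz functions $\sigma$ with $\sigma(1)=-\log(2K(0,1))$ and $n/(2\alpha)\le t\sigma'\le2n/\alpha$. For $\sigma\in\Sigma$ and a unit vector $\xi$, set
\[
w^\xi=mK+Y^\xi,\qquad Y^\xi(x,t)=\sum_r\int_1^t\mu_r(\sigma(s))\,K\big(x+rs^{1/\alpha}\xi,\ t-s+r^\alpha s\big)\,\frac{ds}s .
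\]
Then
\begin{equation}\label{Lw}
\cL w^\xi=m'K+\frac1t\sum_r\mu_r(\sigma(t))\,K\big(x+rt^{1/\alpha}\xi,\ r^\alpha t\big)>0 .
\end{equation}

\emph{Step 2: estimates and the choice of $\sigma$.} With $\varrho=t^{1/\alpha}+|x|$, and the seminorm taken over $B_{\varrho/2}(x)$, we claim that
\begin{equation}\label{Y}
Y^\xi+\varrho|\nabla Y^\xi|+t|\partial_tY^\xi|+\varrho^{1+\gamma}[\nabla Y^\xi]_\gamma\le o(1)K .
\end{equation}
By scaling take $t=1$, so that the lower limit of integration lies in $(0,1]$. By \eqref{ker} and \eqref{mass}, the part of the integral with $s\le1/2$ contributes at most $C\eps_0K$. So does the whole integral if $|x|\ge5$.

For $s\ge1/2$ and $|x|\le5$, all four quantities for the kernel are at most $C(1-s+r^\alpha)^{-(n+1+\gamma)/\alpha}$. This part therefore contributes at most $C\sum\bar\mu_rr^{1-\gamma}=o(1)$. The boundary term in $\partial_tY^\xi$ is at most $C\sum\bar\mu_rr^{2-\alpha}K=o(1)K$. This proves \eqref{Y}, and the same bounds justify \eqref{Lw} pointwise.

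Consequently $2K\le w^\xi\le4K$. The value $w^\xi(0,t)$ does not depend on $\xi$, and $t\partial_t\log w^\xi(0,t)=-n/\alpha+o(1)$. Hence $\sigma\mapsto-\log w^\xi(0,\cdot)$ maps $\Sigma$ into itself, and it is continuous by dominated convergence. By Schauder's theorem we may fix $\sigma$ so that
\begin{equation}\label{clock}
w^\xi(0,t)=e^{-\sigma(t)} .
\end{equation}

\emph{Step 3: first contact.} Let $w=\min_\xi w^\xi$. As $K$ is radially decreasing, $w=w^\xi$ on the ray $\{b\xi:b\ge0\}$. It suffices to show that $u\le w$ on $[1,T]$.

Since $g(u)\le C_gu$, we have $u\le C_{g,T}K$. So $g(u)=0$ outside some closed ball $\bar B$. By \eqref{Lw} and the maximum principle, $u\le w$ holds everywhere for as long as it holds on $\bar B$. If our assertion fails, there is therefore a point $(x_0,t_0)$, with $t_0>2$ and $x_0=|x_0|\xi$, such that
\[
u\le w^\xi\ \text{ for }t\le t_0,\qquad u(x_0,t_0)=w^\xi(x_0,t_0).
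\]
We rescale so that $t_0=1$. This translates $F$, $\mu_r$ and $\sigma$ together, and preserves the form of the first term in $m'$. All the functions are now defined on $[1/2,1]$. Put $\sigma_0=\sigma(1)$.

\emph{Step 4: no contact with $|x_0|\le r_1$.} For small $\eps_0$, the constants in this step do not depend on $\lambda_0$, $r_1$ or $A$. By \eqref{Y}, on a fixed neighbourhood of the origin and for $1/2\le t\le1$,
\begin{equation}\label{tip}
[\nabla w^\xi]_\gamma\le C,\qquad-C\le\partial_tw^\xi\le-c .
\end{equation}
By interpolation, $\nabla w^\xi$ is also H\"older continuous in $t$ with exponent $\gamma/(1+\gamma)$ near the origin.

Let $b=|\nabla w^\xi(x_0,1)|$, so that $b\le Cr_1$. Put $\nu_r=\int_{\sigma_0-r^\alpha}^{\sigma_0+r^\alpha}F$. Call $r$ \emph{active} if
\[
\nu_r\ge r^{4+2\eta-\alpha}\qquad\text{or}\qquad\operatorname{dist}(\sigma_0,\mathcal H_r)\le r^\alpha .
\]
For such $r$ we have $\mu_r(\sigma(s))\ge r^{n+2-\alpha}$ whenever $1-cr^\alpha\le s\le1$.

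At $x_0$, the gradient of every kernel in $w^\xi$ is a non-positive multiple of $\xi$, so there is no cancellation. By \eqref{ker}, the term $mK$ contributes at least $c|x_0|$ to $b$. An active $r\ge|x_0|$ contributes at least $c\,r^{n+2-\alpha}\cdot r^\alpha\cdot r^{-n-1}=cr$. Thus
\begin{equation}\label{slope}
b\ge c_2|x_0|,\qquad b\ge c_2r\ \text{ for every active }r .
\end{equation}

If $b=0$, then $x_0=0$ and no $r$ is active. So $\nu_r/r^\alpha\to0$ as $r\to0$, and $F(\sigma_0)=0$. At the contact point this gives $0<\cL w^\xi\le\cL u\le0$, which is absurd.

If $b>0$, choose $r\in\cD$ with $b/c_2<r\le2b/c_2$. Then $|x_0|<r\le Cr_1$, and $r$ is not active. We apply Proposition~\ref{contact}(c) with
\[
\rho=r^{1+\eta},\qquad\theta=\tau=r^{2+\eta}.
\]
By \eqref{eta}, $\tau\le\rho^\alpha$. On $Q$ the gradient varies by at most $C(\rho^\gamma+\tau^{\gamma/(1+\gamma)})=Cr^{\gamma(1+\eta)}+Cr^{\gamma(2+\eta)/(1+\gamma)}$. Both exponents exceed $1$, so this is at most $b/2$ for small $r_1$. Together with \eqref{tip}, this gives \eqref{geom} and $\partial_tw^\xi\le-1/N$, with $N=N(n,\alpha)$.

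The interval $J$ lies within $Cr^{1+\gamma}$ of $w^\xi(0,1)\asymp1$. By \eqref{clock} and $1+\gamma>\alpha$, we have $-\log J\subset[\sigma_0-r^\alpha,\sigma_0+r^\alpha]$ for small $r_1$. Since $r$ is not active,
\[
a\le C\nu_r,\qquad a\tau/\theta^2\le Cr^{2-\alpha+\eta}.
\]
The length in (c) equals $r^q$, and $-\log J$ misses $\mathcal H_r$. So the mean of $g1_J$ over any interval of that length is at most $C\lambda_0$. We fix $\lambda_0$ so that this is at most $1/C_N$.

On $Q$ we have $|x|\le3r$ and $|\sigma(t)-\sigma_0|\le r^\alpha$, so $\mu_r(\sigma(t))\ge r^{n-2-2\eta}\nu_r$. By \eqref{Lw},
\[
\cL w^\xi>cr^{-2-2\eta}\nu_r\ge cr^{-\eta}a/\theta .
\]
Thus \eqref{mean} holds once $r_1$ is small, and the contact is impossible.

\emph{Step 5: no contact with $|x_0|\ge r_1$.} Constants may now depend on $r_1$, but not on $A$. Take
\[
\rho=|x_0|/4,\qquad\tau=\min\{\rho^\alpha,1/2\},\qquad\theta=K(x_0,1).
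\]
On $Q$ we have $K\asymp\theta$ and $\varrho\asymp\rho$. So \eqref{ker} and \eqref{Y} give \eqref{geom} for some $N$. If $|x_0|$ exceeds a suitable constant, then $tK_t\ge K/2$ on $Q$, and (b) holds. Otherwise (a) holds. In either case we increase $N$ if necessary.

Next, $\sup J\le\min\{C\theta,\,5K(0,1/2)\}$. Hence
\[
a\le C\theta^2\mathcal I,\qquad\text{where}\quad\mathcal I=\int_0^{5K(0,1/2)}\frac{g(s)}{s^2}\,ds\le C\eps_0 .
\]
On $Q$ we also have $\cL w^\xi\ge m'K>cA\theta\mathcal I$. Thus \eqref{mean} holds if we take first $A$ large and then $\eps_0$ small. Proposition~\ref{contact} again excludes the contact.
\end{proof}

\begin{theorem}\label{global}
Let $1<\alpha<2$ and $q=\alpha/(\alpha-1)$. Let $f\ge0$ be continuous, with $I(f)<\infty$ and $W_\lambda(f)<\infty$ for some $\lambda>0$. Then there are $M,t_*>0$ such that every $0\le\phi\le MK(\cdot,t_*)$ admits a global solution satisfying
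\[
0\le u(x,t)\le4MK(x,t+t_*).
\]
\end{theorem}

\begin{proof}
Dividing $u$ by $M$ changes the ratio to $M^{\alpha/n}F(\cdot-\log M)$. Choosing $M^{\alpha/n}=\lambda_0/\lambda$, we reduce to the case $M=1$ and $\lambda=\lambda_0$.

Take $k$ with $\int_{k-2}^\infty(F+R_{\lambda_0}^{n+2-\alpha})\le\eps_0$, and $t_*$ with $4K(0,t_*)\le e^{-k-1}$. Since $I(f)<\infty$, we have $f(0)=0$. So there is an increasing sequence of $g_j\in C_c^\infty((0,e^{-k}))$, with $0\le g_j\le f$, that converges to $f$ uniformly on $[0,e^{-k-1}]$. Each $g_j$ satisfies the hypothesis of Proposition~\ref{barrier}. The solutions with source $g_j$ and datum $\phi$ therefore increase with $j$ and stay below $4K(\cdot,t+t_*)$. By dominated convergence, their limit is a global solution of \eqref{pde}.
\end{proof}

Combining the two halves gives the main result.

\begin{theorem}[Blow-up dichotomy]\label{main}
Suppose that $f$ satisfies {\bf(P)} and {\bf(L)}.
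\begin{itemize}
\item[(i)] Let $1<\alpha<2$ and $q=\alpha/(\alpha-1)$. Then \eqref{pde} has the blow-up property if and only if $I(f)=\infty$ or $W_\lambda(f)=\infty$ for every $\lambda>0$.
\item[(ii)] Let $(n+2)/(n+1)\le\alpha<2$. Then \eqref{pde} has the blow-up property if and only if
\[
\int_0^1\frac{f(u)}{u^{2+\alpha/n}}\,du=\infty .
\]
\item[(iii)] Let $0<\alpha<(n+2)/(n+1)$. Then divergence of this integral implies the blow-up property. The converse is false, even among $C^1$ sources that equal a power for $u\ge1$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is Corollary~\ref{blow} together with Theorem~\ref{global}. In (ii) we have $q\le n+2$, so $I(f)<\infty$ implies $W_\lambda(f)<\infty$ by Corollary~\ref{WI}, and (i) applies. Part (iii) is Corollary~\ref{blow} together with Section 4.
\end{proof}

\begin{remark}
Under {\bf(P)} alone, the theorem holds with the blow-up property replaced by the statement that every positive global solution tends to infinity locally uniformly. One uses Theorem~\ref{growth} in place of Corollary~\ref{blow}. This is the growing-up problem of \cite{KST}.
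\end{remark}

\begin{remark}
Let $f$ be locally Lipschitz and non-decreasing with $f(0)=0$. By \cite[Theorem 5.1]{LS}, small data are global if $\int_0^1u^{-p}\sup_{s\le u}(f(s)/s)\,du<\infty$. Monotonicity gives $\sup_{s\le u}f(s)/s\le2\int_0^{2u}f(s)s^{-2}\,ds$, so this condition follows from $I(f)<\infty$. By Lemma~\ref{osgood} and Corollary~\ref{blow}, for all $0<\alpha<2$ such an $f$ has the blow-up property if and only if it satisfies Osgood's condition and $I(f)=\infty$.
\end{remark}

\begin{remark}
The equivalence with the ODE \eqref{ode} does not extend to general sources. Let $\alpha\ge\alpha_n$ and take $f$ from \eqref{example}. Then \eqref{pde} has positive global solutions, because $I(f)<\infty$.

Suppose that \eqref{ode} had a positive global solution. If $\inf x>0$, then eventually $x'\ge x^{p+1}/2$, which is impossible. Otherwise, for large $k$, consider the first time $t$ at which $x=e^{-k}$. There $x'\le0$. Since $t^{n/\alpha}x$ is non-decreasing, $F(k)\le ne^{k\alpha/n}/(\alpha t)\le C$. This contradicts $F(k)\ge\log k$.
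\end{remark}

\section{Concluding Remarks}

For $1<\alpha<2$, whether diffusion can prevent the blow-up of small data is now decided by an explicit test, valid for every continuous non-negative source. The inequality $\alpha\ge\alpha_n$ enters only through Corollary~\ref{WI}. Thus the critical order expresses a comparison between the mass that a spike creates and the area under that spike.

For $\alpha\le1$ we have given sufficient conditions for blow-up and shown that the integral test fails, but we have no exact criterion. The kernels $k_\pm$ are then unbounded, and Section 5 does not apply. Classical diffusion is also outside our scope, since the barrier relies on the algebraic tail of $K$.

Finally, we have no explicit test for {\bf(L)} when $f$ oscillates strongly at infinity. On bounded domains, Osgood's condition alone is known not to force blow-up for the heat equation \cite{FNV}.

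\end{document}
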